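# On Arhangelskii's problem: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that, given a suitable strongly almost disjoint family, one can force a Hausdorff space in which every colouring with few colours is constant on a closed copy of a prescribed space. The proof needs fewer hypotheses and gives a smaller bound on the weight. Relative to a supercompact cardinal, it follows that CH is consistent with the Cantor cube of weight $\aleph_2$ being a counterexample to Arhangelskii's problem.

## Annotated Content

**§1 General spaces: forcing $\kappa$ continuous functions**

[We prove both parts of the main theorem of [Sh:668], using only basic facts about forcing and elementary submodels.]

**§2 Consistency from a supercompact: the cube of weight $\aleph_2$**

[We obtain the hypotheses of §1 in an extension of a model of Hajnal, Juhász and Shelah, and deduce the compact counterexample with CH.]

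## §1 General spaces: forcing $\kappa$ continuous functions

Arhangelskii asked whether every compact Hausdorff space is the union of two sets neither of which contains a Cantor set. A positive answer is consistent, by Weiss [We]; see also [BSS], and [SoSo, §10] for a short proof. Shelah [Sh:668] obtained a negative answer from a general forcing theorem, which we reprove as 1.2. Numbers and comparisons refer to the arXiv version of [Sh:668]; we have not consulted the longer journal version.

Two changes shorten the argument.

First, in [Sh:668] each copy of the target space $Y$ brings its own system of open sets, which must be extended over the other copies whenever two conditions are amalgamated. Here the topology comes from one sequence of $\kappa$ functions into a finite space, shared by all the copies. The chain condition is then proved by taking a plain union. Conditions need not exclude points or sets, and the given family need not be enlarged.

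Second, we do not build the topology of the monochromatic copy while deciding colours. We keep all the functions *constant* on the set from which the copy will be chosen. Any injection of $Y$ into that set can then be added to the condition, and genericity makes it a closed embedding.

Several ideas are Shelah's: placing copies of $Y$ generically inside members of an almost disjoint family, extending along the lists given by $(B)_2$, and deciding colours one at a time on a free set. Restricting a condition to an elementary submodel and amalgamating is the familiar method of strongly generic conditions; see [Mi].

**1.1 Definition.** For spaces $X,Y$, the relation $X\to(Y)^1_\mu$ says that every $c:X\to\mu$ is constant on some closed subspace of $X$ homeomorphic to $Y$. The relation $X\to(Y)^1_{<\tau}$ says that this holds for all $\mu<\tau$.

**1.2 Theorem.** *Assume*

- $(A)$ *$\lambda>\kappa>\theta\ge\sigma\ge\aleph_0$ and $\kappa^{<\kappa}=\kappa$;*
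- $(B)_1$ *$\mathcal A\subseteq[\lambda]^\theta$, and distinct members of $\mathcal A$ have fewer than $\sigma$ common points;*
- $(B)_2$ *every subfamily of $\mathcal A$ of size $<\kappa$ can be well ordered so that each member meets the union of its predecessors in fewer than $\sigma$ points;*
- $(C)$ *for every $F:\lambda\to[\lambda]^{\le\kappa}$ there are $A\in\mathcal A$ and $B\in[A]^\theta$ such that $B$ is $F$-free, that is, $\alpha\notin F(\beta)$ for distinct $\alpha,\beta\in B$;*
- $(D)$ *$Y$ is a Hausdorff space whose underlying set is $\theta$;*
- $(E)$ *the points of any subset of $Y$ of size $<\sigma$ have pairwise disjoint open neighbourhoods.*

*Then:*

1) *Some $\kappa$-complete, $\kappa^+$-c.c. forcing $P$ adds a space $X$ such that*

- *(a) $X$ is Hausdorff, has $\lambda$ points and has weight at most $\kappa$;*
- *(b) $X\to(Y)^1_{<\operatorname{cf}(\theta)}$.*

2) *If $Y$ has a base of clopen sets in which every union of fewer than $\sigma$ members is clopen, then $X$ can be taken to have a clopen base.*

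**1.3 Remark.** This contains [Sh:668, 1.2]. That theorem also assumes that $\theta>\sigma$, that $|\alpha|^\sigma<\kappa$ for all $\alpha<\kappa$, and that $Y$ has a base of size $\theta^*<\kappa$. Its bound on the weight is $|\mathcal A|+\theta^*$. Ours is smaller, since $(C)$ implies $|\mathcal A|>\kappa$: otherwise the function with constant value $\bigcup\mathcal A$ would violate $(C)$.

*Proof of 1.2.* For part (1), let $T=\{0,1,2\}$ with the topology generated by $\{0\}$ and $\{1\}$. For part (2), let $T=\{0,1\}$ be discrete. The two parts are proved together, and all we need about $Y$ is the following.

$(*)_1$ *Every function from a subset of $Y$ of size $<\sigma$ into $T$ extends to a continuous $h:Y\to T$. The sets $h^{-1}\{1\}$, for continuous $h:Y\to T$, form a base of $Y$.*

[Why? Given such a function $g$, choose pairwise disjoint open sets $U_y\ni y$ for $y\in\operatorname{Dom}(g)$. In part (1), let $h$ be $g(y)$ on $U_y$ and $2$ elsewhere. In part (2), take the $U_y$ from the given base and let $h$ be the characteristic function of $\bigcup\{U_y:g(y)=1\}$. For the second assertion use, in part (1), the functions equal to $1$ on an open set and $2$ off it, and in part (2) the characteristic functions of clopen sets.]

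**The forcing.** A condition is a tuple $p=(u,a,\bar e,\bar f)$ such that

- $(\alpha)$ $u\in[\lambda]^{<\kappa}$ and $a\in[\mathcal A]^{<\kappa}$;
- $(\beta)$ $\bar e=\langle e_A:A\in a\rangle$, where $e_A:Y\to A\cap u$ is one-to-one;
- $(\gamma)$ $\bar f=\langle f_i:i<\gamma\rangle$ for some $\gamma<\kappa$, and each $f_i:u\to T$ is *$\bar e$-continuous*, meaning that $f_i\circ e_A$ is continuous for all $A\in a$.

We write $u^p,a^p,\gamma^p$ and so on for the parts of $p$. Let $p\le q$ ($q$ is stronger) if $u^p\subseteq u^q$, $\bar e^p\subseteq\bar e^q$, $\gamma^p\le\gamma^q$, and $f^p_i\subseteq f^q_i$ for all $i<\gamma^p$.

We can always add fewer than $\kappa$ new points to $u^p$, giving every $f_i$ the value $0$ on them. We can also lengthen $\bar f^p$ by constant functions.

$(*)_2$ *$P$ is $\kappa$-complete and $\kappa^+$-c.c.*

[Why? As $\kappa$ is regular, an increasing sequence of length $<\kappa$ is bounded by its coordinatewise union.

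Given $\kappa^+$ conditions, we may assume by $\kappa^{<\kappa}=\kappa$ that they have the same $\gamma$, and that their $u$'s and their $a$'s form $\Delta$-systems, with roots $u^*$ and $a^*$. There are at most $\kappa$ possibilities for $\bar e\restriction a^*$ and $\langle f_i\restriction u^*:i<\gamma\rangle$, so two of the conditions agree on these. Their coordinatewise union is a common extension.]

$(*)_3$ *Let $u,a,\bar e$ satisfy $(\alpha)$ and $(\beta)$, let $D\subseteq u$, and let $g:D\to T$. Suppose that for each $A\in a$ either*

- *(i) $\operatorname{Rang}(e_A)\subseteq D$ and $g\circ e_A$ is continuous, or*
- *(ii) $|A\cap D|<\sigma$.*

*Then $g$ extends to an $\bar e$-continuous $f:u\to T$.*

[Why? Go through the sets of type (ii) in an order given by $(B)_2$. When we reach $A$, the function has been defined at fewer than $\sigma$ points of $A$. By $(*)_1$ we can extend it over $\operatorname{Rang}(e_A)$ so that its composition with $e_A$ is continuous. At the end, give the remaining points of $u$ the value $0$.]

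**The space.** Let $G\subseteq P$ be generic. By $(*)_2$, cardinals and cofinalities are preserved, and $Y$ gets no new subsets. For $i<\kappa$, the union of the functions $f^p_i$ with $p\in G$ is a function $f_i:\lambda\to T$. Let $X$ be $\lambda$ with the weakest topology making all the $f_i$ continuous. It has weight at most $\kappa$, and in part (2) it has a clopen base.

$(*)_4$ *$X$ is Hausdorff. If $p\in G$ and $A\in a^p$, then $e_A=e^p_A$ is a homeomorphism of $Y$ onto a closed subspace of $X$.*

[Why? Consider the following partial functions $g$ from $\lambda$ to $T$:

- $\alpha\mapsto0$ and $\beta\mapsto1$, where $\alpha\ne\beta$;
- $h\circ e_A^{-1}$, where $h:Y\to T$ is continuous;
- $0$ on $\operatorname{Rang}(e_A)$ and $1$ at $\alpha$, where $\alpha\notin\operatorname{Rang}(e_A)$.

Given $q\ge p$ and such a $g$, add $\operatorname{Dom}(g)$ to $u^q$. By $(B)_1$ we may apply $(*)_3$, and then append the resulting function to $\bar f^q$. So, by density, each such $g$ is contained in some $f_i$.

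The first kind shows that $X$ is Hausdorff. The map $e_A$ is continuous because every $f_i\circ e_A$ is. The second kind, with $(*)_1$, shows that $e_A$ is open onto its range. The third kind shows that the range is closed.]

**The partition relation.** Work in the ground model and fix a large regular $\chi$. Call $M\prec(\mathcal H(\chi),\in)$ *suitable* if $|M|=\kappa$, $[M]^{<\kappa}\subseteq M$ and $\mathcal A\in M$. By $(A)$, every element of $\mathcal H(\chi)$ belongs to a suitable model. A suitable $M$ includes $\kappa$, so its members of size $<\kappa$ are subsets of it.

$(*)_5$ *Let $M$ be suitable and $A\in\mathcal A$. If $A\in M$ then $A\subseteq M$. If $A\notin M$ then $|A\cap M|<\sigma$.*

[Why? The first assertion holds as $\theta<\kappa$. If $Z\subseteq A\cap M$ has size $\sigma$, then $Z\in M$ and $A$ is the only member of $\mathcal A$ that includes $Z$. Hence $A\in M$.]

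Suppose that $p$ forces $\dot c:\lambda\to\mu$, where $\mu<\operatorname{cf}(\theta)$. It suffices to find an extension of $p$ forcing that $\dot c$ is constant on a closed copy of $Y$.

For $\alpha<\lambda$, let $I_\alpha$ be the set of extensions of $p$ that decide $\dot c(\alpha)$. Choose a suitable $M_\alpha$ with $P,p,\alpha,I_\alpha\in M_\alpha$. Applying $(C)$ to $F(\alpha)=M_\alpha\cap\lambda$, we get $A^*\in\mathcal A$ and $B\in[A^*]^\theta$ such that
$$B\cap M_\beta=\{\beta\}\qquad\text{for every }\beta\in B.$$
In particular $A^*\notin M_\beta$ for $\beta\in B$, by $(*)_5$.

Call a condition $q\ge p$ *flat* if $B\subseteq u^q$, $A^*\notin a^q$, and every $f^q_i$ is constant on $B$. Both $u^p$ and $a^p$ are included in every $M_\beta$, so $u^p\cap B=\emptyset$ and $A^*\notin a^p$. Adding $B$ to $u^p$, with all values $0$, therefore gives a flat condition. The union of an increasing sequence of fewer than $\kappa$ flat conditions is flat.

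$(*)_6$ *If $q$ is flat and $\beta\in B$, then some flat $r\ge q$ decides $\dot c(\beta)$.*

[Why? Let $M=M_\beta$ and
$$q\restriction M=\bigl(u^q\cap M,\ a^q\cap M,\ \bar e^q\restriction M,\ \langle f^q_i\restriction M:i<\gamma^q\rangle\bigr).$$
This is a condition by $(*)_5$. It extends $p$, and it belongs to $M$ because $[M]^{<\kappa}\subseteq M$. By elementarity it has an extension $s\in I_\beta\cap M$. Put
$$u^r=u^q\cup u^s,\qquad a^r=a^q\cup a^s,\qquad \bar e^r=\bar e^q\cup\bar e^s,\qquad\gamma^r=\gamma^s,$$
and $f^r_i=f^q_i\cup f^s_i$ for $i<\gamma^q$. Since $u^s,a^s\subseteq M$ and $s\ge q\restriction M$, the conditions $q$ and $s$ agree wherever both are defined. So $\bar e^r$ is well defined, and these $f^r_i$ are $\bar e^r$-continuous functions.

Now let $\gamma^q\le i<\gamma^s$. As $u^s\cap B=\{\beta\}$, we can extend $f^s_i$ to $D=u^s\cup B$ by giving every point of $B$ the value $f^s_i(\beta)$. Each $A\in a^s$ satisfies (i) of $(*)_3$. Every other $A\in a^r$ satisfies (ii): it is not in $M$, so $|A\cap u^s|<\sigma$, and it is not $A^*$, so $|A\cap B|<\sigma$. Let $f^r_i$ be the extension to $u^r$ given by $(*)_3$.

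Then $r$ extends $q$ and $s$, and all its functions are constant on $B$. Also $A^*\notin a^r$, since $A^*\notin a^q$ and $A^*\notin M$.]

Applying $(*)_6$ to each point of $B$ in turn, and taking unions at limit stages, we get a flat $q$ that decides $\dot c(\beta)$ for all $\beta\in B$. As $\mu<\operatorname{cf}(\theta)$, it assigns a single colour to some $B'\in[B]^\theta$.

Add $A^*$ to $a^q$, letting $e_{A^*}$ be any bijection from $Y$ onto $B'$. The result is a condition, because each $f^q_i\circ e_{A^*}$ is constant. By $(*)_4$, it forces that the monochromatic set $B'$ is a closed copy of $Y$. $\square_{1.2}$

## §2 Consistency from a supercompact: the cube of weight $\aleph_2$

We now deduce the negative answer to Arhangelskii's problem. Claims 2.2 and 2.3 supply the hypotheses of 1.2. They follow the ideas of [Sh:668, 2.3 and 2.6], and we include proofs so that nothing depends on that paper. Three published results are quoted.

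**2.1 Fact.**

1) ([HJSh:249]; see also the proof of 1.3 in [HJSh:697, §2].) If the existence of a supercompact cardinal is consistent, then so is GCH together with the following statement. There are a stationary $S\subseteq\{\delta<\aleph_{\omega+1}:\operatorname{cf}(\delta)=\aleph_1\}$ and sets $A_\delta\in[\delta]^{\aleph_1}$, for $\delta\in S$, with pairwise finite intersections.

2) ([Sh:922].) If $\nu$ is uncountable and $2^\nu=\nu^+$, then $\diamondsuit_S$ holds for every stationary $S\subseteq\{\delta<\nu^+:\operatorname{cf}(\delta)\ne\operatorname{cf}(\nu)\}$.

3) (A case of the free set theorem, [Ha].) Every $H:\omega_4\to[\omega_4]^{\le\aleph_2}$ has a free set of size $\aleph_4$.

**2.2 Claim.** *In the model of 2.1(1), some family satisfies $(B)_1$ and $(C)$ for $(\lambda,\kappa,\theta,\sigma)=(\aleph_{\omega+1},\aleph_2,\aleph_1,\aleph_0)$.*

*Proof.* We use $\lambda\times\omega_4$ in place of $\lambda$ as the underlying set. By 2.1(2) we have $\diamondsuit_S$. So there are functions $F_\delta:\delta\times\omega_4\to[\delta\times\omega_4]^{\le\aleph_2}$, for $\delta\in S$, with the following property. For every $F:\lambda\times\omega_4\to[\lambda\times\omega_4]^{\le\aleph_2}$, some $\delta\in S$ satisfies
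$$F_\delta(x)=F(x)\cap(\delta\times\omega_4)\qquad\text{for all }x\in\delta\times\omega_4.$$

For $\xi<\omega_4$, let $H_\delta(\xi)$ be the set of second coordinates of the members of $\bigcup_{\alpha\in A_\delta}F_\delta(\alpha,\xi)$. By 2.1(3), there is an injection of $A_\delta$ into an $H_\delta$-free set. Its graph $A'_\delta$ is $F_\delta$-free. These graphs have size $\aleph_1$ and pairwise finite intersections. If $\delta$ guesses $F$ as above, then $A'_\delta$ is $F$-free. $\square_{2.2}$

**2.3 Claim.** *Assume $(A)$, $(B)_1$ and $(C)$. Then there is a $\kappa^+$-c.c. forcing $Q$ of size at most $\lambda^{<\kappa}$ which adds no sequences of ordinals of length $<\kappa$, and which adds a family $\mathcal A'\subseteq\mathcal A$ satisfying $(B)_2$ and $(C)$.*

*Proof.* Say that $b\subseteq\mathcal A$ is *free over $u$* if it can be well ordered so that each member meets the union of $u$ and its predecessors in fewer than $\sigma$ points. This property passes to subfamilies.

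Let $Q$ consist of the pairs $(u,a)\in[\lambda]^{<\kappa}\times[\mathcal A]^{<\kappa}$ such that $\bigcup a\subseteq u$ and $a$ is free over $\emptyset$. Let $(u,a)\le(u',a')$ if $u\subseteq u'$, $a\subseteq a'$, and $a'\setminus a$ is free over $u$. Let $\mathcal A'$ be the union of the second coordinates of the conditions in the generic filter. Clearly $|Q|\le\lambda^{<\kappa}$.

$(*)_1$ *$Q$ is a partial order adding no sequences of ordinals of length $<\kappa$.*

[Why? Concatenating well orders shows that $\le$ is transitive. It also shows that the union of a continuous increasing sequence of length $<\kappa$ is a condition above all its terms. So above any condition we can meet any family of fewer than $\kappa$ dense open sets.]

$(*)_2$ *$Q$ is $\kappa^+$-c.c.*

[Why? Let $I$ be a maximal antichain, and let $M$ be a suitable model with $Q,I\in M$. We use $(*)_5$ of §1, whose proof did not need $(B)_2$.

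Given $(u,a)\in Q$, the pair $(u\cap M,a\cap M)$ is a condition in $M$. Choose $(u',a')\in M$ extending both it and a member of $I\cap M$. The family $a'\setminus a$ is free over $u\cap M$ and its members are subsets of $M$, so it is free over $u$. The family $a\setminus a'=a\setminus M$ is free over $\emptyset$ and its members meet $M$ in fewer than $\sigma$ points, so it is free over $u'$.

Hence $(u\cup u',a\cup a')$ is a condition extending $(u,a)$ and $(u',a')$. Thus $I\cap M$ is predense, and $I\subseteq M$.]

$(*)_3$ *$\mathcal A'$ satisfies $(B)_2$.*

[Why? A subfamily $b\subseteq\mathcal A'$ of size $<\kappa$ lies in the ground model. So some $(u,a)$ in the generic filter has $\bigcup b\subseteq u$. No extension can add a subset of $u$ to $a$, since $\theta\ge\sigma$. Hence $b\subseteq a$.]

$(*)_4$ *$\mathcal A'$ satisfies $(C)$.*

[Why? Let $(u,a)$ force $\dot F:\lambda\to[\lambda]^{\le\kappa}$, and take a suitable $M$ with $u\in M$. By $(*)_2$, there is a ground model function $F:\lambda\to[\lambda]^{\le\kappa}$ such that $(u,a)$ forces $\dot F(\alpha)\cup(M\cap\lambda)\subseteq F(\alpha)$ for all $\alpha$.

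Choose $A\in\mathcal A$ and an $F$-free $B\in[A]^\theta$. Then $B\cap M=\emptyset$, so $A\notin M$ and $|A\cap u|<\sigma$. Therefore $(u\cup A,a\cup\{A\})$ extends $(u,a)$. It forces that $A\in\mathcal A'$ and that $B$ is $\dot F$-free.] $\square_{2.3}$

**2.4 Conclusion.** *If the existence of a supercompact cardinal is consistent, then so is*
$$\mathrm{CH}\ +\ 2^{\aleph_2}=\aleph_{\omega+1}\ +\ {}^{\omega_2}2\to({}^\omega2)^1_{\aleph_0},$$
*where both cubes carry the product topology. In particular, some compact Hausdorff space with a clopen base and $\aleph_{\omega+1}$ points contains a monochromatic Cantor set for every colouring with countably many colours.*

*Proof.* Start with the model and family of 2.2, and force with the $Q$ of 2.3. Cardinals, CH and $\kappa^{<\kappa}=\kappa$ are preserved. So $Y={}^\omega2$ has $\theta=\aleph_1$ points. As $\sigma=\aleph_0$, it satisfies $(E)$ and the hypothesis of 1.2(2).

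Now force with the $P$ of 1.2(2), defined from $\mathcal A'$. Again CH is preserved. The map $\alpha\mapsto\langle f_i(\alpha):i<\omega_2\rangle$ embeds $X$ in ${}^{\omega_2}2$. By 1.2, any colouring of the cube with countably many colours is constant on a Cantor set inside the image of $X$. This set is compact, hence closed in the cube.

The embedding also shows that $2^{\aleph_2}\ge\lambda$. Each of the two forcings is $\aleph_3$-c.c. and has size at most $\lambda$. By counting nice names, each preserves $\lambda^{\aleph_2}=\lambda$. Hence $2^{\aleph_2}=\lambda=\aleph_{\omega+1}$. $\square_{2.4}$
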